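\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\QG}{\mathbb G}
\newcommand{\Ww}{\mathbb W}
\newcommand{\alg}{\mathsf A}
\newcommand{\Mil}{\mathsf M}
\newcommand{\Hil}{\mathsf H}
\newcommand{\hil}{\mathsf h}
\newcommand{\kil}{\mathsf k}
\newcommand{\Fock}{\mathcal F}
\newcommand{\Cpt}{\mathcal K}
\newcommand{\Un}{\mathcal U}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

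\begin{document}

\title[Dilations without Markov-regularity]
{Dilations of quantum stochastic convolution cocycles without Markov-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weakly continuous, completely positive and contractive quantum stochastic
convolution cocycles which admit a $^*$-homomorphic dilation are characterised.
On a compact quantum group, and on a regular locally compact quantum group,
every such cocycle is shown to have a dilation. Cocycles with no dilation are
constructed on a non-regular locally compact quantum group and on a separable
unital $C^*$-bialgebra.
\end{abstract}

\maketitle

Quantum stochastic convolution cocycles are the Fock space counterparts of
processes with stationary independent increments. In the algebraic theory no
generality is lost by working in Fock space, because Sch\"urmann's
reconstruction theorem realises every quantum L\'evy process on a
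$^*$-bialgebra there (\cite{Sch}). The analytic theory has been developed under
the assumption of \emph{Markov-regularity}, that is norm continuity of the
expectation semigroup. Under this assumption Skalski proved that each completely
positive, contractive convolution cocycle on a unital $C^*$-bialgebra has a
$^*$-homomorphic dilation and a stochastic Stinespring decomposition
(\cite{Ska}, following \cite{GLSW} and \cite{GLW}). Under the same assumption
Lindsay and Skalski obtained Fock space realisations of quantum L\'evy
processes, first on compact and then on locally compact quantum semigroups
(\cite{LS1}, \cite{LS2}). The assumption is restrictive: the classical L\'evy
processes which satisfy it are the compound Poisson processes. The natural
hypothesis is weak continuity, studied for semigroups of states in \cite{LS3}.
Generators are then unbounded, and on a noncompact quantum group no common
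domain for them is known. The resulting difficulties are described by Skalski
and Viselter, who found a dense $^*$-subalgebra in the domain of each symmetric
generator (\cite{SkV}).

In this paper we determine what becomes of the dilation theorem when
Markov-regularity is replaced by weak continuity. We give a necessary and
sufficient condition for a dilation to exist (Theorem~\ref{criterion}), and
show that it always holds on compact quantum groups and on locally compact
quantum groups which are regular in the sense of Baaj and Skandalis
(Theorem~\ref{main}). No symmetry, separability or domain condition is imposed.
In particular every weakly continuous convolution semigroup of states on such a
quantum group has a Fock space realisation. One would like the same to hold for
all locally compact quantum groups, and for all the unital $C^*$-bialgebras of
\cite{Ska}. Both statements are false (Theorems~\ref{counter} and
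\ref{counterunital}). The counterexample to the first is built from
exponential functionals of Brownian motion, on a quantum group associated with
the Bruhat decomposition of $SL_2(\br)$.

We use product systems (\cite{Arv}) in place of stochastic generators, and
several ingredients are borrowed. The inductive limit construction goes back to
\cite{Sch}. The form used here, and the idea of gluing two product systems along
a contractive morphism, are found in \cite{BhM}. Tsirelson and Liebscher showed
that Fock systems are recognised by the finiteness of a certain random set
(\cite{Ts2}, \cite{Lie}); we prove the version needed by an argument close to
one in \cite{BLM}. The nearest precedent for our positive result is Tsirelson's
theorem that classical Brownian motions in the unitary group are linearisable
(\cite{Ts1}), which also rests on the local finiteness of a continuous
measurement. Our proof of finiteness combines a compactness estimate with a
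gap-counting argument of the kind used by Aldous (\cite{Ald}).

Notation and definitions occupy the first section. In the second each cocycle
is given a Stinespring decomposition over an abstract product system. The third
section contains the criterion for the existence of a dilation in Fock space,
and the fourth verifies it for quantum groups. The counterexamples are
constructed in the fifth.

\section{Preliminaries}

We write QS for \emph{quantum stochastic} and CPC for \emph{completely positive
and contractive}.

\subsection*{Notation}
Inner products are conjugate linear in the first variable, and
$\omega_{\eta,\xi}=\la\eta,\cdot\,\xi\ra$. Tensor products of $C^*$-algebras are
spatial, $M(\alg)$ is the multiplier algebra of $\alg$, and $\Cpt(\hil)$ is the
algebra of compact operators on $\hil$. We put $|x|^2=x^*x$ and denote spectral
projections by $\ind(\cdot)$. A completely positive map $\alg\to B(\Hil)$ is
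extended to $M(\alg)$ through any Stinespring decomposition with nondegenerate
representation, and is called \emph{unital} if this extension is. Recall that
if a net of states converges weak$^*$ to a state, then it converges pointwise
on $M(\alg)$.

\subsection*{Product systems and Fock space}
A \emph{product system} is a family of Hilbert spaces $E=(E_t)_{t\geq0}$, with
$E_0=\bc$, together with associative unitary identifications
$E_{s+t}=E_s\ot E_t$. No measurability is required. A \emph{unit} is a family of
vectors $u_t\in E_t$ with $u_0=1$ and $u_{s+t}=u_s\ot u_t$. A \emph{morphism}
$V:E\to E'$ is a family of bounded operators $V_t:E_t\to E'_t$ with $V_0=1$ and
$V_{s+t}=V_s\ot V_t$.

A \emph{pointed} system $(E,\Omega)$ is a product system with a distinguished
normalised unit. Let $E_\infty$ be the inductive limit of the spaces $E_t$ under
the maps $\psi\mapsto\psi\ot\Omega_s$, and $\Omega\in E_\infty$ the common image
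of the vectors $\Omega_t$. Then $E_\infty=E_t\ot E_\infty$ for each $t$, and we
define isometries and projections on $E_\infty$ by
\[
S_t\psi=\Omega_t\ot\psi,\qquad e_{[r,s[}=I_{E_r}\ot S_{s-r}S_{s-r}^*.
\]
The projections $e_J$ commute and leave each $E_t$ invariant, and
$e_{J\cup J'}=e_Je_{J'}$ for adjacent intervals. We call $(E,\Omega)$
\emph{continuous} if the semigroup $S$ is strongly continuous. In that case
$e_{[0,\delta[}\to I$ strongly as $\delta\to0$.

For a Hilbert space $\kil$, the symmetric Fock spaces $\Fock^\kil_t$ over
$L^2([0,t[;\kil)$ form the \emph{Fock system} $\Fock^\kil$. It is pointed by the
vacuum $\Omega_t=\ve(0)$. Each $c\in\kil$ gives an \emph{exponential unit}
$\ve^c_t=\ve(c_{[0,t[})$, whose normalisation is denoted $\varpi^c_t$. If
$D\subset\kil$ is total and contains $0$, then the exponential vectors of
$D$-valued step functions are total in $\Fock_t^\kil$. This theorem is due to
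Parthasarathy and Sunder, and to Skeide (see \cite{Lin}).

\subsection*{$C^*$-bialgebras and QS convolution cocycles}
A \emph{$C^*$-bialgebra} will mean a $C^*$-algebra $\alg$ with a coassociative
nondegenerate $^*$-homomorphism $\Com:\alg\to M(\alg\ot\alg)$ and a character
$\Cou$ such that $(\Cou\ot\id)\Com=(\id\ot\Cou)\Com=\id$ and
\[
(\alg\ot1)\Com(\alg)\cup(1\ot\alg)\Com(\alg)\subset\alg\ot\alg.
\]
The unital ones are exactly the $C^*$-bialgebras of \cite{Ska}. The universal
$C^*$-algebra $C_0^u(\QG)$ of any locally compact quantum group is a further
example (\cite{Kus}). Convolution is defined by
$\phi_1\star\phi_2=(\phi_1\ot\phi_2)\circ\Com$.

A convolution semigroup $(\mu_t)_{t\geq0}$ of contractive functionals, with
$\mu_0=\Cou$, is \emph{weakly continuous} if $\mu_t\to\Cou$ weak$^*$ as $t\to0$.
The contraction semigroup $(\id\ot\mu_t)\circ\Com$ on $\alg$ is then weakly
continuous at $0$, and hence strongly continuous. Composing with $\Cou$ shows
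that $t\mapsto\mu_t$ is weak$^*$-continuous on all of $\br_+$ (cf.\ \cite{LS3}).

\begin{defn}
A \emph{CPC convolution cocycle} on $\alg$ over a product system $F$ is a family
of CPC maps $l_t:\alg\to B(F_t)$ with $l_0=\Cou$ and $l_{s+t}=l_s\star l_t$.
When $F=\Fock^{\kil_0}$ it is called a \emph{QS convolution cocycle} with noise
dimension space $\kil_0$. Such a cocycle is \emph{weakly continuous}
(respectively \emph{Markov-regular}) if $\la\Omega_t,l_t(\cdot)\Omega_t\ra$
tends to $\Cou$ weak$^*$ (respectively in norm) as $t\to0$. A \emph{stochastic
dilation} of $l$ is a QS convolution cocycle $j$, with noise dimension space
$\kil\supset\kil_0$, such that $l_t(a)$ is the compression of $j_t(a)$ to
$\Fock^{\kil_0}_t$ for all $t$ and $a$.
\end{defn}

After ampliation to the Fock space over $L^2(\br_+;\kil)$ these are the notions
of \cite{Ska}. The measurability in $t$ required there is automatic for weakly
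continuous cocycles. To see this, apply the preceding observation to the
semigroups $\la\varpi^c_t,l_t(\cdot)\varpi_t^d\ra$. A dilation has the same
vacuum semigroup as $l$, so it inherits weak continuity and Markov-regularity.

Let $l$ be a weakly continuous CPC QS convolution cocycle and let $c\in\kil_0$.
The positive functionals $\mu^c_t=\la\varpi^c_t,l_t(\cdot)\varpi^c_t\ra$ form a
convolution semigroup, and $\|\mu^c_t-\mu^0_t\|\to0$ as $t\to0$. The function
$t\mapsto\mu^c_t(1)$ is multiplicative and tends to $1$ at $0$, so it never
vanishes. Therefore
\[
\lambda^c_t:=\mu^c_t/\mu^c_t(1),\qquad t\geq0,
\]
is a weakly continuous convolution semigroup of states. We call the $\lambda^c$
the \emph{diagonal semigroups} of $l$. They are norm-continuous if $l$ is
Markov-regular.

\section{Stinespring theorem over product systems}

From now on $\alg$ is a $C^*$-bialgebra. A \emph{decomposition} of a CPC
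convolution cocycle $l$ over $F$ is a triple $(E,\pi,V)$, where $E$ is a product
system, $\pi$ is a convolution cocycle over $E$ consisting of nondegenerate
representations, $V:F\to E$ is a contractive morphism, and
\[
l_t(a)=V_t^*\pi_t(a)V_t,\qquad t\geq0,\ a\in\alg.
\]

\begin{propn}\label{Stine}
Every CPC convolution cocycle has a decomposition $(E,\pi,V)$ which is
\emph{minimal}, meaning that the vectors
\begin{equation}\label{total}
\pi_{s_1}(a_1)V_{s_1}\zeta_1\ot\cdots\ot\pi_{s_n}(a_n)V_{s_n}\zeta_n,
\qquad s_1+\dots+s_n=t,\ a_i\in\alg,\ \zeta_i\in F_{s_i},
\end{equation}
are total in $E_t$. For any decomposition $(E',\pi',V')$ of the same cocycle
there is an isometric morphism $E\to E'$ which intertwines $\pi$ with $\pi'$ and
carries $V$ to $V'$.
\end{propn}

\begin{proof}
Let $(\Hil_t,\rho_t,v_t)$ be the minimal Stinespring triple of $l_t$. Since
$(\Hil_s\ot\Hil_t,\rho_s\star\rho_t,v_s\ot v_t)$ is a Stinespring triple for
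$l_{s+t}$, the formula
\[
\gamma_{s,t}\,\rho_{s+t}(a)v_{s+t}\zeta=(\rho_s\star\rho_t)(a)(v_s\ot v_t)\zeta
\]
defines an isometry $\gamma_{s,t}:\Hil_{s+t}\to\Hil_s\ot\Hil_t$. It intertwines
the representations and, by nondegeneracy, carries $v_{s+t}$ to $v_s\ot v_t$.
Coassociativity of $\Com$ gives
$(\gamma_{r,s}\ot I)\gamma_{r+s,t}=(I\ot\gamma_{s,t})\gamma_{r,s+t}$.

For a partition $P$ of $[0,t[$ into consecutive intervals of lengths
$s_1,\dots,s_n$, put $\Hil_P=\bigotimes_i\Hil_{s_i}$,
$\rho_P=\rho_{s_1}\star\dots\star\rho_{s_n}$ and $v_P=\bigotimes_iv_{s_i}$. The
maps $\gamma$ make these triples an inductive system under refinement. Let
$(E_t,\pi_t,V_t)$ be its limit. The partitions of $[0,s+t[$ having $s$ as a
division point are cofinal. This yields associative identifications
$E_{s+t}=E_s\ot E_t$, under which $\pi_{s+t}=\pi_s\star\pi_t$ and
$V_{s+t}=V_s\ot V_t$. The vectors \eqref{total} are total by construction.

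Given $(E',\pi',V')$, the isometries
$\theta_t:\rho_t(a)v_t\zeta\mapsto\pi'_t(a)V_t'\zeta$ intertwine the
representations and satisfy $\theta_tv_t=V'_t$ and
$(\theta_s\ot\theta_t)\gamma_{s,t}=\theta_{s+t}$. Their tensor products
therefore pass to the limit and give the required morphism.
\end{proof}

A convolution semigroup of states $\lambda$ is a CPC convolution cocycle over
the trivial system $F_t=\bc$. Its minimal decomposition will be written
$(E^\lambda,\pi,\Omega)$, where $\Omega_t=V_t1$, and $E^\lambda$ is pointed by
$\Omega$. For $J=[r,s[$ put $\pi_J(a)=I_{E^\lambda_r}\ot\pi_{s-r}(a)\ot I$,
acting on $E^\lambda_\infty$.

\begin{lemma}\label{cont}
Let $\lambda$ be a weakly continuous convolution semigroup of states. Then
$(r,s)\mapsto\pi_{[r,s[}(a)\Omega$ is norm-continuous on $\{0\leq r\leq s\}$ for
each $a\in\alg$, and $(E^\lambda,\Omega)$ is continuous.
\end{lemma}

\begin{proof}
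For $h\geq0$ (with $h\leq r$ in the second line),
\begin{align*}
\|\pi_{[r,s+h[}(a)\Omega-\pi_{[r,s[}(a)\Omega\|^2
&=(\lambda_{s-r}\ot\lambda_h)\big(|\Com(a)-a\ot1|^2\big),\\
\|\pi_{[r-h,s[}(a)\Omega-\pi_{[r,s[}(a)\Omega\|^2
&=(\lambda_h\ot\lambda_{s-r})\big(|\Com(a)-1\ot a|^2\big).
\end{align*}
The map $(t,h)\mapsto\lambda_t\ot\lambda_h$ is weak$^*$-continuous and
state-valued, so the right hand sides are continuous in $(s-r,h)$. They vanish
at $h=0$ by the counit property. This proves the first claim.

The vectors $\pi_{J_1}(a_1)\cdots\pi_{J_n}(a_n)\Omega$, with $\|a_i\|\leq1$ and
disjoint intervals $J_i$, are total in $E^\lambda_\infty$. Operators belonging
to disjoint intervals commute. Hence, if the sets $J_i\cup J_i'$ are pairwise
disjoint,
\[
\Big\|\prod_i\pi_{J_i}(a_i)\Omega-\prod_i\pi_{J'_i}(a_i)\Omega\Big\|
\leq\sum_i\|\pi_{J_i}(a_i)\Omega-\pi_{J'_i}(a_i)\Omega\|.
\]
Shrinking the intervals slightly, we see that the vectors for which the $J_i$
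have disjoint closures are already total. For such a vector $\psi$ take
$J'_i=J_i+h$. This gives $S_h\psi\to\psi$ as $h\to0$.
\end{proof}

\section{Existence of $^*$-homomorphic dilations}

We first need a way of recognising Fock systems. Let $(E,\Omega)$ be a pointed
system. For a partition $P$ of $[0,t[$ into intervals, the operator
\[
N_P=\sum_{J\in P}(I-e_J)\in B(E_t)
\]
counts the intervals which are \emph{occupied}, that is not in the state
$\Omega$.

\begin{defn}
A vector $\psi\in E_t$ is \emph{finitary} if
\[
\lim_{m\to\infty}\ \sup_P\|\ind(N_P>m)\psi\|=0.
\]
The pointed system is \emph{finitary} if every vector of every $E_t$ is.
\end{defn}

The operators $N_P$ commute and increase under refinement. Thus the projections
$\ind(N_P\leq m)$ decrease, and so $\ind(N_P=m)$ converges strongly to a
projection. Denote its range by $E^{(m)}_t$. The finitary vectors form the
closed subspace $\bigoplus_{m\geq0}E_t^{(m)}$, and $E^{(0)}_t=\bc\Omega_t$. If
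$P$ is the concatenation of $P'$ and $P''$, then $N_P=N_{P'}\ot I+I\ot N_{P''}$.
Therefore
\begin{equation}\label{grading}
E^{(m)}_{s+t}=\bigoplus_{i=0}^mE_s^{(i)}\ot E_t^{(m-i)}.
\end{equation}
In particular tensor products of finitary vectors are finitary. By Markov's
inequality, $\psi$ is finitary whenever $\sup_P\la\psi,N_P\psi\ra<\infty$.

For Arveson systems the next result is known (\cite{Ts2}, \cite{Lie}). A proof
is included because our systems need not be separable or measurable.

\begin{propn}\label{fock}
{\rm (a)} A continuous finitary pointed system is isomorphic to a Fock system
pointed by its vacuum.\\
{\rm (b)} If $w$ is a normalised unit of $\Fock^\kil$ and
$\|w_t-\Omega_t\|\to0$ as $t\to0$, then $(\Fock^\kil,w)$ is finitary.
\end{propn}

\begin{proof}
(a) Let $E^{(1)}_\infty$ be the closure of the increasing union of the spaces
$E^{(1)}_t$. By \eqref{grading},
$E^{(1)}_\infty=E^{(1)}_t\oplus S_tE^{(1)}_\infty$. Thus $S$ restricts to a
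strongly continuous semigroup of isometries on $E_\infty^{(1)}$ whose ranges
have zero intersection. By Cooper's theorem (\cite{Coo}) it is unitarily
equivalent to the right shift on some $L^2(\br_+;\kil)$. The space $E^{(1)}_t$
then corresponds to $L^2([0,t[;\kil)$.

This identifies $D_t:=E_t^{(0)}\oplus E_t^{(1)}$ with the subspace
$\bc\oplus L^2([0,t[;\kil)$ of $\Fock^\kil_t$, compatibly with the inclusions
$D_{s+t}\subset D_s\ot D_t$. The spaces $D_P=\bigotimes_{J\in P}D_{|J|}$
increase with $P$, and the union of their images is dense in $\Fock_t^\kil$. It
remains to see that their union is dense in $E_t$. Let $\psi\in E^{(m)}_t$. By
\eqref{grading} it is a sum of vectors from the spaces
$\bigotimes_{J\in P}E_{|J|}^{(m_J)}$ with $\sum_Jm_J=m$. On such a space $N_P$
equals the number of nonzero $m_J$. So $\ind(N_P=m)\psi\in D_P$, and these
vectors converge to $\psi$.

(b) For $d\in\kil$ the function $t\mapsto|\la w_t,\varpi^d_t\ra|^2$ is
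multiplicative and tends to $1$ at $0$, so it equals $e^{-\alpha_dt}$ for some
$\alpha_d\geq0$. Let $\psi\in\Fock_t^\kil$ be the normalised exponential vector
of a step function with $p$ jumps. Occupation now refers to the unit $w$. An
interval $J$ on which the function is constantly $d$ contributes at most
$\alpha_d|J|$ to $\la\psi,N_P\psi\ra$. Hence
$\la\psi,N_P\psi\ra\leq p+t\max_d\alpha_d$, the maximum being over the values of
the function. These vectors are therefore finitary, and they are total.
\end{proof}

\begin{thm}\label{criterion}
Let $l$ be a weakly continuous CPC QS convolution cocycle on $\alg$, with noise
dimension space $\kil_0$. Then the following are equivalent:\\
{\rm (i)} $l$ has a $^*$-homomorphic stochastic dilation;\\
{\rm (ii)} $l_t=C_t^*j_t(\cdot)C_t$ for a $^*$-homomorphic QS convolution
cocycle $j$, with some noise dimension space $\kil$, and a contractive morphism
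$C:\Fock^{\kil_0}\to\Fock^\kil$ such that $\la\Omega_t,C_t\Omega_t\ra\to1$ as
$t\to0$;\\
{\rm (iii)} $E^{\lambda^c}$ is finitary for each diagonal semigroup $\lambda^c$
of $l$.\\
If these conditions hold and $l$ is unital, then the dilation may be chosen
unital.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Take $C$ to be the inclusion.

(ii)$\Rightarrow$(iii). The projections $j_t(1)$ form a morphism, and
$\|j_t(1)C_t\varpi_t^c\|^2=\mu^c_t(1)$. Let $w_t$ be the normalisation of
$j_t(1)C_t\varpi^c_t$. Then $w$ is a unit. As $t\to0$ we have
$\|C_t\varpi^c_t-\Omega_t\|\to0$ and $\mu^c_t(1)\to1$, so
$\|w_t-\Omega_t\|\to0$. The triple $(j(1)\Fock^\kil,j,w)$ is a decomposition of
$\lambda^c$. By Proposition~\ref{Stine}, $E^{\lambda^c}$ embeds in
$(\Fock^\kil,w)$ as a pointed system. The embedding intertwines the operators
$N_P$, so Proposition~\ref{fock}(b) applies.

(iii)$\Rightarrow$(i). Let $(E,\pi,V)$ be the minimal decomposition of $l$. We
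have $\|V_t\varpi_t^c\|^2=\mu_t^c(1)$; let $v^c$ be the normalisation of the
unit $V\varpi^c$. Then $(E,\pi,v^c)$ is a decomposition of $\lambda^c$. By
Proposition~\ref{Stine}, Lemma~\ref{cont} and Proposition~\ref{fock}(a), $E$
has a subsystem $E^c$ which is a copy of a Fock system, has vacuum $v^c$, and
satisfies $\pi_t(\alg)v_t^c\subset E^c_t$. Let $\Un_1$ be the set of exponential
units of all the systems $E^c$. Put $\Un_0=\{\ve^c:c\in\kil_0\}$ and
$\Un=\Un_0\sqcup\Un_1$.

For a step function $\mathbf u$ on $[0,t[$ with values in $\Un_1$, let
$[\mathbf u]\in E_t$ be the corresponding tensor product of units. These
vectors are total. Indeed, let $f$ be a step function taking the values $c_i$
on consecutive intervals of lengths $s_i$. The space
$\bigotimes_i\overline{\pi_{s_i}(\alg)v^{c_i}_{s_i}}$ contains $V_t\ve(f)$ and
is invariant under $\pi_{s_1}\star\dots\star\pi_{s_n}=\pi_t$. Hence
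$\pi_t(\alg)V_t\ve(f)\subset\bigotimes_iE^{c_i}_{s_i}$, and totality follows
from that of the vectors \eqref{total}.

Since $V_t$ is a contraction, the formula
\[
\|(\zeta,\phi)\|_t^2=\|V_t\zeta+\phi\|^2+\|\zeta\|^2-\|V_t\zeta\|^2
\]
defines a semi-inner product on $\Fock^{\kil_0}_t\oplus E_t$. It extends the
inner products of both summands, and
$\la\phi,\zeta\ra_t=\la\phi,V_t\zeta\ra$ for $\phi\in E_t$ and
$\zeta\in\Fock^{\kil_0}_t$. Write $\Omega=\ve^0\in\Un_0$. We claim that
$\|u_t-\Omega_t\|_t\to0$ as $t\to0$, for every $u\in\Un$. For $u\in\Un_0$ this
is clear. If $u$ is an exponential unit of $E^c$, it follows from
$\|u_t-v_t^c\|\to0$, $\|v^c_t-V_t\Omega_t\|\to0$ and $\|V_t\Omega_t\|\to1$.

For $u,u'\in\Un$ the function $t\mapsto\la u_t,u'_t\ra_t$ is multiplicative. By
the claim it equals $e^{t\kappa(u,u')}$ for some $\kappa(u,u')\in\bc$. The
kernel
\[
\kappa(u,u')-\kappa(u,\Omega)-\kappa(\Omega,u')
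=\lim_{t\to0}t^{-1}\la u_t-\Omega_t,u'_t-\Omega_t\ra_t
\]
is nonnegative-definite. Write it as $\la d(u),d(u')\ra$, where
$d:\Un\to\kil$ has total range in a Hilbert space $\kil$. As
$\la d(\ve^c),d(\ve^{c'})\ra=\la c,c'\ra$, we may regard $\kil_0$ as a subspace
of $\kil$, with $d(\ve^c)=c$. Define
\[
\iota_t[\mathbf u]=\exp\Big(\int_0^t\kappa(\Omega,\mathbf u(s))\,ds\Big)\,
\ve(d\circ\mathbf u)\in\Fock_t^\kil.
\]
Passing to common refinements we find, for any $\kil_0$-valued step function
$f$ on $[0,t[$,
\begin{align*}
\la\iota_t[\mathbf u],\iota_t[\mathbf u']\ra
&=\exp\int_0^t\kappa(\mathbf u(s),\mathbf u'(s))\,ds
=\la[\mathbf u],[\mathbf u']\ra,\\
\la\iota_t[\mathbf u],\ve(f)\ra
&=\exp\int_0^t\kappa(\mathbf u(s),\ve^{f(s)})\,ds
=\la[\mathbf u],V_t\ve(f)\ra.
\end{align*}
Thus $\iota$ extends to an isometric morphism $E\to\Fock^\kil$, and $\iota_t^*$
agrees with $V_t$ on $\Fock_t^{\kil_0}$. It follows that
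$j_t=\iota_t\pi_t(\cdot)\iota_t^*$ is a $^*$-homomorphic stochastic dilation of
$l$.

If $l$ is unital then $V_t$ is isometric, so $\Fock^{\kil_0}_t$ lies in the
range of $\iota_t$. The range of $\iota$ is then a subsystem containing
$\ve^{d(u)}$ for every $u\in\Un$. Since $d(\Un)$ is total and contains $0$, each
$\iota_t$ is unitary and $j$ is unital.
\end{proof}

The dilation theorem of \cite{Ska} is now easily recovered, with no need for
$\alg$ to be unital.

\begin{cor}
Markov-regular CPC QS convolution cocycles satisfy the conditions of
Theorem~\ref{criterion}.
\end{cor}

\begin{proof}
A diagonal semigroup $\lambda$ is norm-continuous, so
$\|\lambda_h-\Cou\|\leq\alpha h$ for some constant $\alpha$. Let
$\psi=\pi_t(a)\Omega\in E_t^\lambda$, and let $J=[r,r+h[$ with $t=r+h+s$. Put
$z=(\Com\ot\id)\Com(a)-\Com(a)_{13}$. The homomorphism $\id\ot\Cou\ot\id$
annihilates $z$, and $e_J$ fixes
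$(\pi_r\ot\pi_h\ot\pi_s)(\Com(a)_{13})\Omega$. Hence
\[
\|(I-e_J)\psi\|^2\leq(\lambda_r\ot\lambda_h\ot\lambda_s)(|z|^2)
=\big(\lambda_r\ot(\lambda_h-\Cou)\ot\lambda_s\big)(|z|^2)
\leq4\alpha h\|a\|^2.
\]
So $\la\psi,N_P\psi\ra\leq4\alpha t\|a\|^2$ and $\psi$ is finitary. Tensor
products of such vectors are total.
\end{proof}

\section{Dilations on quantum groups}

Without Markov-regularity the last estimate is unavailable. We show instead
that an occupied interval is unlikely to be followed closely by another one.
The compactness needed for this is supplied by corepresentations.

\begin{defn}
A \emph{contractive corepresentation} of $\alg$ on $\hil$ is a contraction
$X\in M(\alg\ot\Cpt(\hil))$ with $(\Com\ot\id)(X)=X_{13}X_{23}$. Its
\emph{coefficients} are the elements
$(\id\ot\omega_{\xi,\eta})(X)\in M(\alg)$. It is \emph{regular} if
\begin{equation}\label{reg}
(a\ot1)X(1\ot k)\in\alg\ot\Cpt(\hil),\qquad a\in\alg,\ k\in\Cpt(\hil).
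\end{equation}
\end{defn}

Fix a weakly continuous convolution semigroup of states $\lambda$, with minimal
decomposition $(E,\pi,\Omega)$. Fix also a contractive corepresentation $X$,
unit vectors $\xi,\eta\in\hil$ and a time $t>0$. Define contractions
$Y_r:\hil\to E_r\ot\hil$ and $L_r:\hil\to E_r\subset E_\infty$ by
\[
Y_r\zeta=(\pi_r\ot\id)(X^*)(\Omega_r\ot\zeta),\qquad L_r=(I\ot\la\eta|)Y_r.
\]
Since $(\Com\ot\id)(X^*)=X^*_{23}X^*_{13}$, we have
\begin{equation}\label{evol}
Y_{r+s}=(I_{E_r}\ot Y_s)Y_r,\qquad L_{r+s}=(I_{E_r}\ot L_s)Y_r.
\end{equation}
Note that $L_t\xi=\pi_t(a^*)\Omega$ for the coefficient
$a=(\id\ot\omega_{\xi,\eta})(X)$. Put
\[
w(\delta)=\sup_{0\leq r\leq t}\|(I-e_{[0,\delta[})L_r\|.
\]

\begin{lemma}\label{gaps}
For every partition $P$ of $[0,t[$ and every integer $M\geq1$,
\[
\|\ind(N_P>2M)L_t\xi\|^2\leq2\,w(t/M)^2.
\]
\end{lemma}

\begin{proof}
Let $0=t_0<\dots<t_n=t$ be the division points, and put
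$q_i=I-e_{[t_{i-1},t_i[}$. Fix $m\geq1$ and define
\[
R_i=\ind(q_1+\dots+q_i<m),\qquad Q_i=R_{i-1}-R_i,\qquad R_0=I.
\]
Thus $Q_i$ is the event that the $i$-th interval is the $m$-th occupied one.
The $Q_i$ are mutually orthogonal, and $R_i$ and $Q_i$ act only on the factor
$E_{t_i}$. By \eqref{evol} and the contractivity of $Y_{t_i-t_{i-1}}$,
\[
\|Q_iY_{t_i}\xi\|^2+\|R_iY_{t_i}\xi\|^2=\|R_{i-1}Y_{t_i}\xi\|^2
\leq\|R_{i-1}Y_{t_{i-1}}\xi\|^2.
\]
Summing over $i$ gives $\sum_i\|Q_iY_{t_i}\xi\|^2\leq1$.

Let $\delta=t/M$. Let $G_m$ be the joint spectral projection of
$q_1,\dots,q_n$ for the following event: at least $m+1$ intervals are occupied,
and the right endpoints of the $m$-th and $(m+1)$-th of them differ by at most
$\delta$. Then $G_m\leq\sum_iQ_i(I-e_{[t_i,t_i+\delta[})$. So, by \eqref{evol},
\begin{equation}\label{onegap}
\|G_mL_t\xi\|^2\leq\sum_i
\big\|\big(I\ot(I-e_{[0,\delta[})L_{t-t_i}\big)Q_iY_{t_i}\xi\big\|^2
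\leq w(\delta)^2.
\end{equation}

Suppose that more than $2M$ intervals are occupied. The first $2M$ gaps between
their right endpoints have sum less than $t$, so at least $M$ of these gaps are
at most $\delta$. In other words,
\[
M\,\ind(N_P>2M)\leq\sum_{m=1}^{2M}G_m.
\]
The result follows from \eqref{onegap}.
\end{proof}

\begin{lemma}\label{compact}
If $X$ is regular then $w(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\alpha>0$. Apply Dini's theorem to an increasing approximate unit. This
gives a positive contraction $b\in\alg$ such that
\[
\|\Omega-\pi_r(b)\Omega\|^2\leq1-\lambda_r(b)\leq\alpha^2,\qquad 0\leq r\leq t.
\]
By the adjoint of \eqref{reg}, $(1\ot\la\eta|)X^*(b\ot1)$ is within $\alpha$ in
norm of a finite sum $\sum_ia_i\ot\la\theta_i|$, with $a_i\in\alg$ and
$\theta_i\in\hil$. Applying $\pi_r$ and evaluating on $\Omega_r\ot\hil$ we
obtain
\[
\Big\|L_r-\sum_i|\pi_r(a_i)\Omega\ra\la\theta_i|\Big\|\leq2\alpha,
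\qquad 0\leq r\leq t.
\]
By Lemma~\ref{cont} the sets $\{\pi_r(a_i)\Omega:0\leq r\leq t\}$ are compact,
and $e_{[0,\delta[}\to I$ strongly, hence uniformly on these sets. So
$\limsup_{\delta\to0}w(\delta)\leq2\alpha$.
\end{proof}

Let $\QG$ be a locally compact quantum group, with multiplicative unitary $W$
acting on $\Hil\ot\Hil$, where $\Hil=L^2(\QG)$. It is called \emph{regular} if
the closed linear span of the operators
\begin{equation}\label{BS}
(\la\alpha|\ot I)W(I\ot|\xi\ra),\qquad\alpha,\xi\in\Hil,
\end{equation}
is $\Cpt(\Hil)$ (\cite{BaS}). Compact and discrete quantum groups are regular.
So are Kac algebras, and in particular locally compact groups and their duals.

\begin{thm}\label{main}
Suppose that $\alg$ is contained in the closed linear span of the coefficients
of its regular contractive corepresentations. Then every weakly continuous CPC
QS convolution cocycle on $\alg$ has a weakly continuous $^*$-homomorphic
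stochastic dilation, which may be chosen unital if the cocycle is unital. The
hypothesis holds in each of the following cases:\\
{\rm (a)} $\alg$ is unital and $(\alg,\Com)$ is a compact quantum group;\\
{\rm (b)} $\alg=C_0^u(\QG)$ for a regular locally compact quantum group $\QG$.
\end{thm}

\begin{proof}
Let $\lambda$ be a weakly continuous convolution semigroup of states. By
Lemmas~\ref{gaps} and \ref{compact}, the vector $\pi_t(a^*)\Omega$ is finitary
for each coefficient $a$ of a regular contractive corepresentation. Finitary
vectors form a closed subspace, so the same holds for all $a\in\alg$. Tensor
products of these vectors are finitary and total, so $E^\lambda$ is finitary.
Theorem~\ref{criterion} now gives the dilation.

(a) Condition \eqref{reg} is automatic when $\alg$ is unital. The coefficients
of the finite-dimensional unitary corepresentations of a compact quantum group
span a dense subspace (\cite{Wor}).

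(b) By \cite{Kus} there is a unitary corepresentation $\Ww$ of $\alg$ on $\Hil$
whose coefficients lie in $\alg$ and are total there, and which satisfies
$\Ww_{12}\Ww_{13}=W_{23}\Ww_{12}W_{23}^*$. It suffices to check \eqref{reg} for
$X=\Ww$, $a=(\id\ot\omega_{\alpha,\beta})(\Ww)$ and $k=|\xi\ra\la\zeta|$. The
computation follows \cite{BaS}. We have
\[
(a\ot1)\Ww(1\ot k)=\big(1\ot(\la\alpha|\ot I)W\big)\,\Ww_{12}\,
\big(1\ot|W^*(\beta\ot\xi)\ra\la\zeta|\big).
\]
The right hand side depends linearly and norm-continuously on the vector
$W^*(\beta\ot\xi)$. If this vector is replaced by a simple tensor
$\beta'\ot\xi'$, the expression becomes
$(1\ot k')\Ww(1\ot|\beta'\ra\la\zeta|)$, where
$k'=(\la\alpha|\ot I)W(I\ot|\xi'\ra)$. The operator $k'$ has the form
\eqref{BS}, so it is compact. As the coefficients of $\Ww$ lie in $\alg$, the
expression belongs to $\alg\ot\Cpt(\Hil)$.
\end{proof}

Taking $\kil_0=\{0\}$ gives a Fock space realisation theorem.

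\begin{cor}\label{reconstruction}
Under the hypothesis of Theorem~\ref{main}, every weakly continuous convolution
semigroup of states on $\alg$ has the form
$\lambda_t=\la\Omega_t,j_t(\cdot)\Omega_t\ra$ for a unital $^*$-homomorphic QS
convolution cocycle $j$.
\end{cor}

\begin{remarks}
For universal compact quantum groups the corollary can be deduced from
\cite{Sch}, and for locally compact groups and their duals it is classical. For
norm-continuous semigroups it is proved in \cite{LS2}. Part (a) of the theorem
does not require the completion to be the universal one, only that the counit be
bounded.
\end{remarks}

\section{QS convolution cocycles without dilations}

Let $\lambda$ be a weakly continuous convolution semigroup of states and let
$\kil_0$ be any Hilbert space. Then $l_t=\lambda_t(\cdot)I$ is a weakly
continuous, unital CPC QS convolution cocycle, and all its diagonal semigroups
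equal $\lambda$. By Theorem~\ref{criterion} it has no $^*$-homomorphic
stochastic dilation unless $E^\lambda$ is finitary. We construct semigroups for
which $E^\lambda$ is not finitary.

\subsection*{A non-regular quantum group}
In $G=SL_2(\br)$ consider the subgroups $G_1=\{n_u:u\in\br\}$ and
$G_2=\{b(x,y):x\neq0,\ y\in\br\}$, where
\[
n_u=\begin{bmatrix}1&u\\0&1\end{bmatrix},\qquad
b(x,y)=\begin{bmatrix}x&0\\y&1/x\end{bmatrix}.
\]
They intersect trivially and $G_2G_1$ is open and conull, so they form a matched
pair. Taking first columns identifies $G/G_1$ with $\br^2\setminus\{0\}$, and
$G_2$ with the conull subset $\{x\neq0\}$. For $b=b(x,y)$ with $x+uy\neq0$,
\begin{equation}\label{matched}
n_ub=(u\triangleright b)\,n_{u\triangleleft b},\qquad
u\triangleright b=b(x+uy,y),\qquad u\triangleleft b=\frac{u}{x(x+uy)}.
\end{equation}

Let $\QG$ be the bicrossed product of this pair. We use the following facts from
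\cite{VV1} and \cite{BSV} (see also \cite{VV2}, Section 2). Our coproduct is the
opposite of the one in \cite{VV1}.
\begin{itemize}
\item $\QG$ is a locally compact quantum group with von Neumann algebra
$\Mil=G_1\ltimes L^\infty(G/G_1)$, generated by functions $f$ and unitaries
$T_u$ satisfying $T_u^*fT_u=f(u\triangleright\cdot)$.
\item The coproduct is given by
\begin{equation}\label{coprod}
\Com(f)(b_1,b_2)=f(b_1b_2),\qquad
\Com(T_u)=(T_u\ot1)\,\big(b_1\mapsto T_{u\triangleleft b_1}\big),
\end{equation}
where the last factor lies in $L^\infty(G_2)\,\overline\ot\,\Mil$.
\item $C_0^u(\QG)$ and $C_0(\QG)$ are the full and reduced crossed products of
$C_0(G/G_1)$ by $G_1$.
\end{itemize}
As $G_1$ is abelian the two crossed products coincide. Denote this separable
$C^*$-algebra by $\alg$.

In the coordinates $(x/y,y)$ the group $G_1$ acts by translating the first
variable. By the Stone--von Neumann theorem $\Mil$ therefore acts faithfully and
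normally on $L^2(\br^2,dx\,dy)$, with $(T_u\xi)(x,y)=\xi(x-uy,y)$. It consists
of the decomposable operators $a=\int^\oplus a(y)\,dy$, with $a(y)$ acting on
$L^2(\br,dx)$.

Let $\beta$ be a standard Brownian motion, and put
\[
x_t=e^{\beta_t},\qquad y_t=e^{\beta_t}\int_0^te^{-2\beta_r}\,dr,\qquad
b_t=b(x_t,y_t).
\]
Multiplication in $G_2$ is given by
\begin{equation}\label{mult}
b(x',y')\,b(x'',y'')=b(x,y),\qquad x=x'x'',\quad y=y'x''+y''/x',
\end{equation}
so $(b_t)$ is a L\'evy process in $G_2$. Yor's formula (\cite{MaY},
Theorem 4.1) states that, for a standard Brownian motion $B$ and $t>0$,
\[
\mathbb P\Big(\int_0^te^{2B_r}dr\in dz,\ B_t\in dv\Big)
=\exp\Big(-\frac{1+e^{2v}}{2z}\Big)\,\theta(e^v/z,t)\,\frac{dz\,dv}{z},
\]
for a certain function $\theta$. Take $B=-\beta$, so that $x=e^{-v}$ and $y=xz$.
It follows that $(x_t,y_t)$ has density $\phi_y(x)^2\sigma_t(y)$, where
$\sigma_t$ is the density of $y_t$ on $]0,\infty[$ and
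\[
\phi_y(x)=\big(Z(y)\,x\big)^{-1/2}\exp\Big(-\frac{x+x^{-1}-2}{4y}\Big)
\quad\text{for }x,y>0.
\]
We put $\phi_y(x)=0$ for $x\leq0$. The constant $Z(y)$ makes $\phi_y$ a unit
vector in $L^2(\br)$. Define normal states on $\Mil$ by
\[
\lambda_t(a)=\int_0^\infty\la\phi_y,a(y)\phi_y\ra\,\sigma_t(y)\,dy,\qquad t>0,
\]
and put $\lambda_0=\Cou$ on $\alg$. For $t>0$, $\lambda_t$ is the vector state
of $\xi_t(x,y)=\phi_y(x)\sigma_t(y)^{1/2}$, and its restriction to
$L^\infty(G_2)$ is the law of $b_t$.

\begin{propn}\label{semigroup}
The restrictions of the $\lambda_t$ to $\alg$ form a weakly continuous
convolution semigroup of states.
\end{propn}

\begin{proof}
Change variables from $(x',y',x'',y'')$ to $(x,y,y',y'')$ according to
\eqref{mult}. This is a bijection between conull subsets of $\br^4$, with
inverse given by $x'=(xy'+y'')/y$ and $x''=x/x'$. It maps $]0,\infty[^4$ onto
itself, and its Jacobian has modulus $|y|$. Thus
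\[
(U\Xi)(x,y,y',y'')=|y|^{-1/2}\,\Xi(x',y',x'',y'')
\]
defines a unitary on $L^2(\br^4)$.

By \eqref{coprod}, $\Com(T_u)$ is the unitary induced by the measure-preserving
map
$(b',b'')\mapsto(u\triangleright b',(u\triangleleft b')\triangleright b'')$. By
\eqref{matched} this map fixes $y'$ and $y''$, and replaces $b'b''$ by
$u\triangleright(b'b'')$. So the identity $\Com(a)=U^*(a\ot I)U$ holds for
$a=T_u$. It also holds for $a=f$, and hence for all $a\in\Mil$.

Substituting the formulas for $x'$ and $x''$ gives
\[
\frac{x'+1/x'}{y'}+\frac{x''+1/x''}{y''}
=\frac{x+1/x}{y}+\frac{y^2+y'^2+y''^2}{y\,y'y''}.
\]
Together with $x'x''=x$, this shows that $U(\xi_s\ot\xi_t)$ has the form
$\phi_y(x)F(y,y',y'')$, with $F$ supported in $]0,\infty[^3$. Therefore
\[
(\lambda_s\star\lambda_t)(a)=\int_0^\infty\la\phi_y,a(y)\phi_y\ra\,\sigma(y)\,dy,
\qquad a\in\Mil,
\]
for some probability density $\sigma$. Take $a$ to be a function of $y$. Since
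$(b_t)$ is a L\'evy process, we get $\sigma=\sigma_{s+t}$. Thus
$\lambda_s\star\lambda_t=\lambda_{s+t}$ for $s,t>0$.

We turn to continuity. We have $\la\xi_t,T_u\xi_t\ra=\mathbb E[H_u(y_t)]$, where
\[
H_u(y)=\int\phi_y(x)\phi_y(x-uy)\,dx\in[0,1].
\]
The normalising constant satisfies
\[
Z(y)=\int_\br e^{-(\cosh v-1)/y}\,dv\leq\int_\br e^{-v^2/(2y)}\,dv=\sqrt{2\pi y}.
\]
Substituting $x=1+s\sqrt y$ and using Fatou's lemma, we obtain
\[
\liminf_{y\to0}H_u(y)\geq(2\pi)^{-1/2}\int_\br e^{-s^2/2}\,ds=1.
\]
Since $(x_t,y_t)\to(1,0)$ almost surely as $t\to0$, it follows that
$\|T_u\xi_t-\xi_t\|\to0$ for each $u$. Dominated convergence now gives
\[
\lambda_t\Big(f\int g(u)T_u\,du\Big)\to f(1,0)\int g(u)\,du,
\qquad f\in C_0(G/G_1),\ g\in L^1(\br).
\]
Thus $\lambda_t$ converges weak$^*$ to the character $\chi$ of $\alg$ given by
the fixed point $(1,0)$ and the trivial representation of $G_1$. Letting
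$t\to0$ in $\lambda_t\star\lambda_t=\lambda_{2t}$ gives $\chi\star\chi=\chi$.
So $(\chi\ot\id)(W)$ is an idempotent unitary, and equals $I=(\Cou\ot\id)(W)$.
Hence $\chi=\Cou$.
\end{proof}

The obstruction to a Fock space realisation is that $n_{-1}$ moves the path
$(b_t)$, with positive probability, to a path in $G/G_1$ which leaves $G_2$.

\begin{thm}\label{counter}
For the semigroup of Proposition~\ref{semigroup}, the system $E^\lambda$ is not
finitary. Consequently the conclusions of Theorem~\ref{main} and
Corollary~\ref{reconstruction} fail for $C_0^u(\QG)$.
\end{thm}

\begin{proof}
For $t>0$ the state $\lambda_t$ is normal, so the representations $\rho_P$ in
the proof of Proposition~\ref{Stine} extend normally to $\Mil$. Hence so does
their limit $\pi_t$, and $\pi_{s+t}=\pi_s\star\pi_t$ holds on $\Mil$ for
$s,t>0$.

Let $n$ run through the powers of $2$. The space $E_1^\lambda$ carries the
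normal representation $\pi_{1/n}^{\ot n}$ of $L^\infty(G_2^n)$. By
\eqref{coprod}, $\pi_{i/n}(f)\ot I$ is the image of the function
$(g_1,\dots,g_n)\mapsto f(g_1\cdots g_i)$. For $\delta>0$ put
\[
Q_{n,\delta}=\bigvee_{i=1}^n\pi_{i/n}\big(\ind(|x|<\delta)\big)\ot I.
\]

Suppose that $E^\lambda$ is finitary. By Lemma~\ref{cont} and
Proposition~\ref{fock}(a) it is then a Fock system $\Fock^\kil$ with vacuum
$\Omega$. We claim that
\begin{equation}\label{noexit}
\lim_{\delta\to0}\ \limsup_n\|Q_{n,\delta}\psi\|=0
\quad\text{for all }\psi\in E_1^\lambda.
\end{equation}
For $c\in\kil$ the formula
$\nu^c_t(f)=\la\varpi^c_t,\pi_t(f)\varpi^c_t\ra$ defines a convolution semigroup
of probability measures on the Lie group $G_2$. As $t\to0$, the total variation
distance from $\nu^c_t$ to the law of $b_t$ tends to $0$, so $\nu_t^c$ converges
weakly to the point mass at the identity. Thus $\nu^c$ is the family of laws of
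a L\'evy process in $G_2$ with c\`adl\`ag paths (see \cite{Lia}).

Let $\psi$ be the normalised exponential vector of a step function with dyadic
jump times. Concatenate independent L\'evy processes of the above kind, one for
each step. This gives a c\`adl\`ag process $(g_r)_{0\leq r\leq1}$ in $G_2$ such
that, for all large $n$,
\[
\|Q_{n,\delta}\psi\|^2=\mathbb P\big(\min_i|x(g_{i/n})|<\delta\big)
\leq\mathbb P\big(\inf_{r\leq1}|x(g_r)|<\delta\big).
\]
A c\`adl\`ag path on $[0,1]$ has relatively compact range in $G_2$, so the
infimum is almost surely positive. Thus \eqref{noexit} holds for these vectors.
They are total, and the vectors satisfying \eqref{noexit} form a closed
subspace. This proves the claim.

Now let $T=\pi_1(T_{-1})$. By \eqref{coprod},
$\Com(T_u)^*(f\ot1)\Com(T_u)=f(u\triangleright\cdot)\ot1$. Hence
$T^*Q_{n,\delta}T$ is obtained from $Q_{n,\delta}$ by replacing $x$ with $x-y$,
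and
\[
\|Q_{n,\delta}T\Omega\|^2=\mathbb P\big(\min_i|x_{i/n}-y_{i/n}|<\delta\big).
\]
The continuous function
\[
r\mapsto x_r-y_r=e^{\beta_r}\Big(1-\int_0^re^{-2\beta_s}\,ds\Big)
\]
has a zero in $]0,1[$ whenever $\int_0^1e^{-2\beta_s}ds>1$. So, for every
$\delta>0$,
\[
\liminf_n\|Q_{n,\delta}T\Omega\|^2
\geq\mathbb P\Big(\int_0^1e^{-2\beta_s}\,ds>1\Big)>0.
\]
This contradicts \eqref{noexit}.
\end{proof}

\subsection*{Unital $C^*$-bialgebras}
The algebra just considered is not unital. We finish by showing that unitality
alone places no restriction on the product system.

\begin{thm}\label{counterunital}
Every continuous pointed system $(E,\Omega)$ is isomorphic to $E^\lambda$, for a
weakly continuous convolution semigroup of states $\lambda$ on a unital
$C^*$-bialgebra which is of type I as a $C^*$-algebra. In particular there is a
separable unital $C^*$-bialgebra carrying, for each noise dimension space, a
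weakly continuous unital CPC QS convolution cocycle with no $^*$-homomorphic
stochastic dilation.
\end{thm}

\begin{proof}
Let $p_t$ be the projection of $E_\infty$ onto $E_t$. As $h\to0$, the
projections $I-e_{[t,t+h[}$ tend strongly to $0$. For $t>0$ so do the
projections $I-e_{[t-h,t[}$, because $S_he_{[t-h,t[}=e_{[t,t+h[}S_h$. Since
$p_s-p_r\leq I-e_{[r,s[}$ for $r\leq s$, the map $t\mapsto p_t$ is strongly
continuous.

Let $m_{s,t}:E_\infty\ot E_\infty\to E_\infty$ be the partial isometry which
identifies $E_s\ot E_t$ with $E_{s+t}$. We check that it is strongly continuous
at each point $(s_0,t_0)$. Let $\phi,\chi$ be unit vectors and let $r\leq s$.
Then $m_{s,t}(\phi\ot\chi)$ is within $\|p_s\phi-p_r\phi\|$ of the vector
\[
p_r\phi\ot S_{s-r}p_t\chi\in E_r\ot E_\infty,
\]
and this vector is continuous in $(s,t)$. It suffices to take $r<s_0$ close to
$s_0$, or $r=0$ if $s_0=0$. The adjoint $m_{s,t}^*$ is weakly continuous and
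$\|m_{s,t}^*\psi\|=\|p_{s+t}\psi\|$, so it is strongly continuous too.

Put $\mathsf B=C_0(\br_+;\Cpt(E_\infty))$. The map $\Phi(a)(t)=p_ta(t)p_t$ is a
CPC projection of $\mathsf B$ onto the $C^*$-subalgebra
\[
\alg_0=\{a\in\mathsf B:a(t)=p_ta(t)p_t\text{ for all }t\},
\]
and evaluation at $t$ maps $\alg_0$ onto $\Cpt(E_t)$. For $a\in\alg_0$ define
\[
\Com(a)(s,t)=m_{s,t}^*\,a(s+t)\,m_{s,t},\qquad \Cou(a)=\la\Omega,a(0)\Omega\ra.
\]
The function $\Com(a)$ has compact values, is norm-continuous and vanishes at
infinity, so it belongs to $\mathsf B\ot\mathsf B$. It is fixed by
$\Phi\ot\Phi$, and so lies in $\alg_0\ot\alg_0$. The map $\Com$ is a
$^*$-homomorphism because $m_{s,t}m_{s,t}^*=p_{s+t}$. It is coassociative
because the product of $E$ is associative, and $\Cou$ is a counit because
$E_0=\bc\Omega$. Extending both maps unitally makes the unitisation $\alg$ of
$\alg_0$ a unital $C^*$-bialgebra. It is of type I, since $\mathsf B$ is.

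The representations $\pi_t(a+z1)=a(t)|_{E_t}+zI$ form a convolution cocycle over
$E$, and $\Omega_t$ is cyclic for $\pi_t$. The states
$\lambda_t=\la\Omega_t,\pi_t(\cdot)\Omega_t\ra$ therefore form a weakly
continuous convolution semigroup. The embedding $E^\lambda\to E$ of
Proposition~\ref{Stine} is onto by cyclicity, which proves the first assertion.

For the second, take $E$ to be the system of Theorem~\ref{counter}. It is
continuous by Lemma~\ref{cont}. The space $E_\infty$ is separable, because
$C_0^u(\QG)$ is separable and, by the proof of that lemma, intervals with
rational endpoints suffice to generate it. So the resulting unital
$C^*$-bialgebra is separable.
\end{proof}

\begin{remarks}
Theorem~\ref{counter} shows that regularity cannot be omitted from
Theorem~\ref{main}(b). We do not claim that every non-regular quantum group
carries a cocycle without a dilation. The question is not decided here for the
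quantum $E(2)$ group, nor for general commutative $C^*$-bialgebras.
\end{remarks}

\end{document}
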